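\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Erlang's formulas as universal bounds in time-varying multi-server queues with dependent service and patience times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $s$ servers who attend, in order of arrival, to an inhomogeneous Poisson stream of customers. Every customer has a service time $S$ and a patience time $Y$, with an arbitrary joint law, and balks if his wait would exceed $Y$. Let $a$ be the peak offered load, i.e., the largest mean number of busy servers in the corresponding infinite-server queue, and let $B(s,a)$ and $C(s,a)$ be Erlang's loss and delay formulas. For $a<s$ and an initially empty queue, we prove that over every horizon the mean wait per customer is at most
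\[
92\,\frac{\E S^2}{\E S}\cdot\frac{C(s,a)}{s-a},
\]
and the expected fraction of time in which all servers are busy is at most $e\,C(s,a)$. If $S$ and $Y$ are independent, then for every $a>0$ the fraction of customers who balk is at most $B(s,a)$, and this is sharp. The arrival rate is arbitrary and may exceed the capacity at times. In the stationary M/G/$s$ queue it follows that, for every $s$, load and service law, Erlang's delay formula is correct within a factor of $e$, and the Lee--Longton two-moment formula is an upper bound up to a universal constant.
\end{abstract}

\section{Introduction}
Service systems are commonly sized with the formulas of Erlang. These formulas assume constant demand, and the delay formula also assumes exponential service times and fully patient customers. In practice demand varies, service times are not exponential, and the patience of a customer may be related to the amount of service that he needs. The present work determines what the formulas still guarantee when all these assumptions are dropped. The model is the multi-server version of the one studied by Bodas and Jacobovic \cite{BJ}.

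\begin{definition}\label{def:model}
Let $s\in\mathbb{N}$, let $\lambda:[0,\infty)\to[0,\infty)$ be locally integrable, and let $\Psi$ be a law on $(0,\infty)\times[0,\infty]$ with marginals $G$ and $H$. The $\mathrm{M}_t/\mathrm{G}(\Psi)/s+\mathrm{H}(\Psi)$ queue operates as follows:
\begin{enumerate}
\item There are $s$ servers, the discipline is first-come, first-served (FCFS) and, unless stated otherwise, the system is empty at time zero.
\item The arrival epochs $T_1<T_2<\cdots$ form a Poisson process with rate $\lambda(\cdot)$. Independently of them, $(S_1,Y_1),(S_2,Y_2),\ldots$ are iid copies of $(S,Y)\sim\Psi$.
\item The wait offered to customer $i$ is $W_i\equiv(\delta_i-T_i)^+$, where $\delta_i$ is the $s$'th largest departure time of the earlier customers who joined (zero if there are fewer than $s$).
\item If $Y_i\geq W_i$, customer $i$ joins and is served during $[T_i+W_i,T_i+W_i+S_i)$. Otherwise he balks.
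\end{enumerate}
\end{definition}
The case $Y\equiv\infty$ is the $\mathrm{M}_t/\mathrm{G}/s$ queue and the case $Y\equiv0$ is the loss system. We write $\Lambda(t)\equiv\int_0^t\lambda(r)\dd r$, $\mu\equiv\E S$ and $\kappa\equiv\E S^2/\mu^2$, and $|A|$ denotes the Lebesgue measure of $A$. All functions of time vanish on $(-\infty,0)$.

\subsection{Description of the problem}
For $s=1$ and $\lambda(\cdot)\leq\lambda_h$, Bodas and Jacobovic proved that the length of the busy period, and a large class of functionals of it, are stochastically dominated by their counterparts under the constant rate $\lambda_h$. They asked for bounds when $s\geq2$ \cite[Section 6.5]{BJ}. The direct extension of their theorem is false, even for independent service and patience times.

\begin{proposition}\label{prop:false}
Let $s\geq2$, $S\equiv1$ and $Y\equiv0$. Start with one customer whose remaining service time is $1$, and let $\tau_\lambda$ be the first time that the system is empty. For every $\lambda_h>0$ there is a periodic $\lambda(\cdot)\leq\lambda_h$ such that $\E\tau_\lambda$ grows exponentially as $\lambda_h\to\infty$, whereas $\E\tau_{\lambda_h}$ is a polynomial in $\lambda_h$. For large $\lambda_h$, the relation $\tau_\lambda\leq_{\rm st}\tau_{\lambda_h}$ also fails for all small enough positive constant patience times.
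\end{proposition}

We therefore bound the waiting, the congestion and the balking directly. We also replace the peak arrival rate by a finer parameter. Let
\[
N(t)\equiv\sum_i\one\{T_i\leq t<T_i+S_i\},\qquad m(t)\equiv\int_0^t\lambda(r)\,\PP\{S>t-r\}\,\dd r .
\]
Thus $N(t)$ is the number of busy servers when there are infinitely many of them. It has a Poisson law with mean $m(t)$, which is called the \emph{offered load} \cite{EMW}. Our hypothesis is that, for a given horizon $T$ and some $a>0$,
\begin{equation}\label{eq:load}
m(t)\leq a,\qquad\forall t\in[0,T].
\end{equation}
If $\lambda(\cdot)\leq\lambda_h$, then \eqref{eq:load} holds with $a=\lambda_h\mu$. However, \eqref{eq:load} also permits short bursts of arbitrarily high rate.

Let $\Pi_a$ be a Poisson random variable with mean $a$, and put $p_k(a)\equiv\PP\{\Pi_a=k\}$ and $q_k(a)\equiv\PP\{\Pi_a\geq k\}$. Erlang's formulas, the second one for $a<s$, are
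\[
B(s,a)\equiv\frac{p_s(a)}{\sum_{k\leq s}p_k(a)},\qquad
C(s,a)\equiv\frac{\frac{s}{s-a}p_s(a)}{\sum_{k<s}p_k(a)+\frac{s}{s-a}p_s(a)} .
\]
The mean wait in the M/M/$s$ queue is $\mu C(s,a)/(s-a)$. A geometric series gives $q_k(a)\leq\frac{s}{s-a}p_k(a)$ for $k\in\{s-1,s\}$. Inserting this into the right-hand side of $q_k=q_k/(\sum_{i<k}p_i+q_k)$ yields
\begin{equation}\label{eq:qC}
q_s(a)\leq C(s,a),\qquad q_{s-1}(a)\leq\frac sa\,C(s,a).
\end{equation}

\subsection{The main results}
The first two theorems hold for every joint law $\Psi$.

\begin{theorem}\label{thm:wait}
If $\E S^2<\infty$ and \eqref{eq:load} holds with $a<s$, then
\[
\E\sum_{i:\,T_i\leq T}W_i\ \leq\ 92\,\frac{\E S^2}{\E S}\cdot\frac{C(s,a)}{s-a}\cdot\Lambda(T).
\]
\end{theorem}

Let $L(t)$ be the number of busy servers at time $t$, and let $F\equiv\{t:L(t)=s\}$.

\begin{theorem}\label{thm:busy}
\mbox{}
\begin{enumerate}
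\item[(i)] On every sample path, for every $T$ and every nondecreasing convex $g$,
\[
\int_0^Tg\circ L(t)\,\dd t\leq\int_0^Tg\circ N(t)\,\dd t .
\]
\item[(ii)] If \eqref{eq:load} holds with $a\leq s$, then
\[
\E\big|F\cap[0,T]\big|\leq\frac{e\,q_s(a)}{a}\int_0^Tm(t)\,\dd t\leq e\,q_s(a)\,T .
\]
\item[(iii)] If $\lambda(\cdot)\leq\lambda_h$ and $\lambda_h\mu\leq s$, then $\E\#\{i:T_i\leq T,\,W_i>0\}\leq e\,q_s(\lambda_h\mu)\Lambda(T)$.
\end{enumerate}
\end{theorem}

The third theorem has no constant factor and requires neither $a<s$ nor any moment of $S$. It assumes that
\begin{equation}\label{eq:nqd}
\PP\{S>x,\,Y\geq w\}\leq\PP\{S>x\}\,\PP\{Y\geq w\},\qquad\forall x,w\geq0,
\end{equation}
which holds, in particular, when $\Psi$ has a product-form.

\begin{theorem}\label{thm:loss}
If \eqref{eq:load} and \eqref{eq:nqd} hold, then the expected number of customers who balk during $[0,T]$ is at most $B(s,a)\Lambda(T)$.
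\end{theorem}

\begin{remark}\label{rem:sharp}\normalfont
Theorem \ref{thm:loss} is sharp for every $s$, $a$ and $G$ with finite mean. Indeed, when $Y\equiv0$ and $\lambda\equiv a/\mu$, the long-run fraction of lost customers equals $B(s,a)$ \cite{Sev}.

Next, let $\lambda\equiv a/\mu$ with $a<s$. Suppose that with probability $p$ a customer has a standard exponential service time and infinite patience, and that otherwise he has service time $\varepsilon$ and no patience. The patient customers alone form an M/M/$s$ queue whose load tends to $a$ as $\varepsilon\downarrow0$, and the others can only increase the offered waits. Let $T\to\infty$ and then $\varepsilon\downarrow0$. The mean offered wait is then at least $C(s,a)/(s-a)$, while $\E S^2/\E S\to2$ and $\kappa\to2/p$. Hence Theorem \ref{thm:wait} is sharp up to its constant, however large $\kappa$ is. The fraction who balk is at least $(1-p)C(s,a)$, which exceeds $B(s,a)$ for small $p$. Hence \eqref{eq:nqd} cannot be omitted from Theorem \ref{thm:loss}.
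\end{remark}

\subsection{The ideas behind the proofs}
All servers are busy while a customer waits. Therefore, moving his service interval back to his arrival epoch can only increase its overlap with the congested times. This observation gives Theorem \ref{thm:busy}.

For Theorem \ref{thm:wait}, we delete a customer who is in service at time $t$ and record the resulting decrease of the backlog at $t$. Let $\mathcal{D}$ be the mean of this decrease, summed over the customers in service and integrated over $t$. A backlog requires $s$ customers in service, whereas the input supplies at most $a$ on average. This makes $\mathcal{D}$ at least $s-a$ times the mean total wait. On the other hand, a deleted customer frees just one server, which works no faster than a renewal process, and this helps only at times in $F$. So Theorem \ref{thm:busy} gives an upper bound on $\mathcal{D}$ which contains a Poisson tail. Light loads need one more step, in which $\mathcal{D}$ is compared with a derivative with respect to the arrival rate.

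For Theorem \ref{thm:loss}, imagine additional customers with vanishing service times who raise the offered load from $m(t)$ to $a$ at every moment. This suggests a weight on the states of the infinite-server queue. With that weight we obtain an exact formula for the mean number of losses, in which $B(s,a)$ multiplies the mean loss caused by one extra arrival. The latter is at most one.

\subsection{Stationary and periodic queues: applications}
\textbf{Application 1 (the M/G/$s$ queue):} Taking a constant rate and infinite patience gives the following result.

\begin{corollary}\label{cor:mgs}
Let $W$ be the steady-state waiting time in a FCFS {\normalfont M/G/$s$} queue with load $a=\lambda\mu<s$. Then $q_s(a)\leq\PP\{W>0\}\leq e\,q_s(a)$. Moreover,
\[
\frac1e\leq\frac{\PP\{W>0\}}{C(s,a)}\leq e
\qquad\text{and}\qquad
\frac1{174}\leq\frac{\E W}{\mu C(s,a)/(s-a)}\leq92\,\kappa .
\]
\end{corollary}
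The approximation of Lee and Longton \cite{LL} sets the last ratio equal to $\kappa/2$. Thus it never underestimates $\E W$ by more than a universal factor. For each service law with finite variance, the corollary also gives the exact order of $\E W$ uniformly in $s$ and $a$. This includes the range $s-a\gg\sqrt{s}$, in which $C(s,a)$ is exponentially small in $(s-a)^2/s$.
\newline\newline
\textbf{Application 2 (balking under arbitrary dependence):} Suppose that $\PP\{Y<y\}\leq hy$ for all $y\geq0$. Since $Y_i$ is independent of $(T_i,W_i)$, under the conditions of Theorem \ref{thm:wait} the expected number of customers who balk during $[0,T]$ is at most
\[
92\,h\,\frac{\E S^2}{\E S}\cdot\frac{C(s,a)}{s-a}\cdot\Lambda(T).
\]
This bound depends on $\Psi$ only through its marginals.
\newline\newline
\textbf{Application 3 (periodic queues):} The constants do not depend on $T$, so the three theorems also bound long-run averages. For example, let $\lambda(t)=\bar\lambda(1+\sin\gamma t)$ and let $S$ be standard exponential. Then \eqref{eq:load} holds for every $T$ with $a=\bar\lambda[1+(1+\gamma^2)^{-1/2}]$, while the peak rate corresponds to the load $2\bar\lambda$. So Theorem \ref{thm:wait} applies to systems whose arrival rate exceeds their capacity in every period.

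\subsection{Related literature}
\textbf{Stochastic comparisons with impatience:} Jacobovic and Stiebel \cite{JS} continued \cite{BJ} by studying when admission control reduces the workload of a single server. Monotonicity results for multi-server queues with lost or impatient customers are due to Sonderman \cite{Son} and Bhattacharya and Ephremides \cite{BE}. Lemma \ref{lem:greedy} below uses a standard device of that literature, which is to assign the service times in order of admission.
\newline\newline
\textbf{Offered-load approximations:} Inserting $m(t)$ into a stationary formula goes back to Jagerman \cite{Jag}, and the offered load is the basis of the staffing method of Jennings, Mandelbaum, Massey and Whitt \cite{JMMW}. Massey and Whitt \cite{MW} bounded the error of this approximation for the loss system with exponential service times. Davis, Massey and Whitt \cite{DMW} showed that time-dependent blocking is sensitive to the service law. Theorem \ref{thm:loss} shows that, given the peak offered load, the worst case is insensitive. Aminian, Niazadeh and Nuti \cite{ANN} use truncated product-form laws to design randomized selection rules with an Erlang-type guarantee. The weight in Section \ref{sec:loss} is similar in spirit, although here it serves to analyse an uncontrolled queue.
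\newline\newline
\textbf{Bounds for multi-server queues:} Building on a comparison by Gamarnik and Goldberg \cite{GG}, Li and Goldberg \cite{LG} bounded the mean queue length in the GI/GI/$s$ queue by a multiple of $(1-a/s)^{-1}$. They assume more than two moments of $S$, and their constants are of order $10^{21}$. Their bounds on the probability of delay depend on these moments and decay polynomially in $(s-a)^2/s$, or as a stretched exponential under further conditions. Hong \cite{Hong} obtained small constants when $S$ has a bounded mean residual life. He notes that for $s-a\gg\sqrt s$ the precise order of the mean queue length is known only in special models such as M/M/$s$. These works allow renewal arrivals, which we do not. Gupta, Harchol-Balter, Dai and Zwart \cite{GHDZ} showed that two moments of $S$ do not determine $\E W$ even approximately, and raised the problem of the largest value of $\E W$ given these moments. Corollary \ref{cor:mgs} and the service laws of Remark \ref{rem:sharp} determine that value up to a universal factor.

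Three steps below have close precedents. Identity \eqref{eq:K} is a compensated form of the system equation of Reed \cite{Reed}. Giving one server an independent sequence of service times, as in Lemma \ref{lem:upper}, resembles the leave-one-out method of \cite{Hong}. The lower bounds in Corollary \ref{cor:mgs} rest on known comparisons: the one for $\PP\{W>0\}$ is classical, and the one for $\E W$ follows \cite{GG}.

\subsection{Structure of the work}
Theorem \ref{thm:busy} is needed for Theorem \ref{thm:wait}, so it is proved first, in Section \ref{sec:busy}. Sections \ref{sec:wait} and \ref{sec:loss} contain the proofs of Theorems \ref{thm:wait} and \ref{thm:loss}. Corollary \ref{cor:mgs} and Proposition \ref{prop:false} are proved in Section \ref{sec:rest}, and Section \ref{sec:disc} lists open problems.

Two standard facts are used throughout. First, in a FCFS queue without balking, no service starts earlier if customers are added, if arrival epochs are postponed, or if the servers initially become available later. This follows by induction from Definition \ref{def:model}. Second, for a Poisson process $\omega$ with finite intensity measure $\nu$, the Mecke formula \cite[Theorem 4.1]{LP} states that
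\[
\E\sum_{z\in\omega}h(z,\omega-z)=\int\E h(z,\omega)\,\nu(\dd z)
\]
for every non-negative or bounded measurable $h$. Here $\omega\pm z$ is $\omega$ with the point $z$ added or deleted.

\section{Proof of Theorem \ref{thm:busy}}\label{sec:busy}
For $r\leq b$ and $x>0$,
\begin{equation}\label{eq:intervals}
\one_{[b,b+x)}=\one_{[r,r+x)}+\one_{[r+x,b+x)}-\one_{[r,b)} .
\end{equation}
The last two intervals have the same length. Therefore, for every Borel set $A$,
\begin{equation}\label{eq:shift}
[r,b)\subseteq A\quad\Longrightarrow\quad\big|A\cap[b,b+x)\big|\leq\big|A\cap[r,r+x)\big| .
\end{equation}

Fix an integer $0\leq j<s$ and let $A\equiv\{t\in[0,T]:L(t)>j\}$. If a customer starts service by time $T$, then his waiting interval is contained in $F\cap[0,T]\subseteq A$. The other customers receive no service during $A$. Summing \eqref{eq:shift} over the former gives $\int_AL\leq\int_AN$, and so
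\begin{equation}\label{eq:stoploss}
\int_0^T(L-j)^+\dd t=\int_A(L-j)\,\dd t\leq\int_A(N-j)\,\dd t\leq\int_0^T(N-j)^+\dd t .
\end{equation}
For $j\geq s$ the left-hand side is zero. On the non-negative integers, a nondecreasing convex $g$ equals $g(0)$ plus a non-negative combination of the functions $(\cdot-j)^+$. This proves (i).

\begin{lemma}\label{lem:poisson}
If $k\in\mathbb{N}$ and $0<a\leq k$, then $\E(\Pi_a-j)^+\leq e(k-j)q_k(a)$ for some $j\in\{0,\ldots,k-1\}$. If $a\geq k$, then $e\,q_k(a)\geq1$.
\end{lemma}
\begin{proof}
The tail sums of a log-concave sequence are log-concave. Hence, with $\gamma\equiv q_{k+1}/q_k\in(0,1)$, we have $q_i\leq q_k\gamma^{i-k}$ for all $i\in\mathbb{Z}$. Choose $n\in\mathbb{N}$ with $\frac1{n+1}\leq1-\gamma\leq\frac1n$. The function $u\mapsto nu(1-u)^{n-1}$ increases on $[0,\frac1n]$, so $n(1-\gamma)\gamma^{n-1}\geq(\frac n{n+1})^n\geq\frac1e$. For $j=k-n$ this gives
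\[
\E(\Pi_a-j)^+=\sum_{i>j}q_i\leq\frac{q_k\gamma^{1-n}}{1-\gamma}\leq e(k-j)q_k .
\]
If $j<0$, then $\E(\Pi_a-j)^+/(k-j)=(a-j)/(k-j)\geq a/k$, so $j$ may be replaced by $0$. Finally, $\E(\Pi_k-j)^+\geq k-j$, and hence the first claim gives $e\,q_k(k)\geq1$. The second claim follows because $q_k(\cdot)$ is increasing.
\end{proof}

Take $j$ from Lemma \ref{lem:poisson} with $k=s$. The function $y\mapsto\E(\Pi_y-j)^+$ vanishes at zero and is convex, since its derivative is $q_j(y)$. Thus \eqref{eq:stoploss} and \eqref{eq:load} give
\[
(s-j)\,\E\big|F\cap[0,T]\big|\leq\int_0^T\E(\Pi_{m(t)}-j)^+\dd t\leq\frac{\E(\Pi_a-j)^+}{a}\int_0^Tm(t)\,\dd t,
\]
which proves (ii). By the Mecke formula, the expectation in (iii) equals $\int_0^T\lambda(t)\PP\{t\in F\}\dd t$. It remains to bound $\lambda(t)$ by $\lambda_h$, apply (ii) with $a=\lambda_h\mu$, and use $\int_0^Tm\leq\mu\Lambda(T)$. $\blacksquare$

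\section{Proof of Theorem \ref{thm:wait}}\label{sec:wait}
Forcing everyone to join does not decrease any offered wait, so assume that $Y\equiv\infty$. Arrivals after $T$ are irrelevant, so set $\lambda=0$ on $(T,\infty)$ and write $\Lambda\equiv\Lambda(T)$. Then $m(t)\leq m(T)$ for $t>T$. Hence $m\leq a$ everywhere, and $\int_0^\infty m=\mu\Lambda$.

The input is now a finite Poisson process $\omega$ of points $z=(r,x)$, where $r$ is an arrival epoch and $x$ is a service time. Its intensity is $\nu(\dd z)=\lambda(r)\dd r\,G(\dd x)$. Let $\Phi(r;\omega)\geq r$ be the time at which a customer arriving at $r$ would start service. It depends only on the points of $\omega$ which arrive strictly before $r$, and it does not decrease when points are added. Define
\begin{align*}
X(t;\omega)&\equiv\int\lambda(r)\one\{r\leq t<\Phi(r;\omega)\}\,\dd r,\\
R(\omega)&\equiv\int_0^\infty X(t;\omega)\,\dd t=\int\lambda(r)\big[\Phi(r;\omega)-r\big]\dd r .
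\end{align*}
By the Mecke formula, $\E\sum_iW_i=\E R$. Also, $X\leq\Lambda$ and $R\leq\Lambda\sum_iS_i$, so the integrals involving $X$ below are finite.

For $z=(r,x)$ let $I(z,t)\equiv\one\{\Phi(r;\omega)\leq t<\Phi(r;\omega)+x\}$. This indicator does not change when $z$ is added to $\omega$ or deleted from it. For $z\in\omega$ it indicates that $z$ is in service at time $t$. We estimate from both sides the quantity
\[
\mathcal{D}\equiv\E\int_0^\infty\sum_{z\in\omega}I(z,t)\big[X(t;\omega)-X(t;\omega-z)\big]\dd t .
\]

\subsection{A lower bound on $\mathcal{D}$}
\begin{lemma}\label{lem:lower}
$\mathcal{D}\geq(s-a)\E R$.
\end{lemma}
\begin{proof}
If $X(t)>0$, then $\Phi(r)>t$ for some $r\leq t$. In that case at least $s$ customers are present at time $t$, so exactly $s$ are in service. Hence $\sum_{z\in\omega}I(z,t)X(t)=sX(t)$. By the Mecke formula,
\[
\E\sum_{z\in\omega}I(z,t)X(t;\omega-z)=\E\big[K(t)X(t)\big],\qquad K(t)\equiv\int I(z,t)\,\nu(\dd z).
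\]
Integrating \eqref{eq:intervals}, with $b=\Phi(r)$, against $\nu$ gives
\begin{equation}\label{eq:K}
K(t)=m(t)+\int X(t-x)\,G(\dd x)-X(t).
\end{equation}
Therefore,
\[
\mathcal{D}=\E\int\big[s-m(t)\big]X(t)\,\dd t+\E\int\!\!\int\big[X(t)^2-X(t)X(t-x)\big]\dd t\,G(\dd x).
\]
For each $x$, the inner integral in the second term is non-negative by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An upper bound on $\mathcal{D}$}
Let $\Sigma_0\equiv0$, let $\Sigma_k$ be the sum of the first $k$ terms of an iid sequence with law $G$, and put $U(x)\equiv\sum_{k\geq0}\PP\{\Sigma_k<x\}$. Let $F_k(\omega)$ be the set of times at which all servers are busy in the $k$-server queue with input $\omega$.

\begin{lemma}\label{lem:upper}
With $z=(r,x)$,
\[
\mathcal{D}\leq\int U(x)\,\E\big|F_s(\omega+z)\cap[r,r+x)\big|\,\nu(\dd z).
\]
\end{lemma}
\begin{proof}
By the Mecke formula,
\begin{equation}\label{eq:Dplus}
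\mathcal{D}=\int\!\!\int\E\Big[I(z,t)\big(X(t;\omega+z)-X(t;\omega)\big)\Big]\dd t\,\nu(\dd z).
\end{equation}
Fix $z$ and $t$. Write $\E_r$ and $\PP_r$ for conditioning on the points which arrive before $r$. Put $b\equiv\Phi(r;\omega)$ and suppose that $I(z,t)=1$, i.e., $b\leq t<b+x$. We claim that
\begin{equation}\label{eq:claim}
\E_r\big[X(t;\omega+z)-X(t;\omega)\big]\leq U(x)\,\PP_r\{t\in F_s(\omega+z)\}.
\end{equation}

Let $n$ (resp., $n^+$) be the number of customers who arrive after $r$ and start service by time $t$ when the input is $\omega$ (resp., $\omega+z$). Since
\[
X(t;\omega+z)-X(t;\omega)=\int_r^\infty\lambda(u)\big[\one\{\Phi(u;\omega)\leq t\}-\one\{\Phi(u;\omega+z)\leq t\}\big]\dd u,
\]
the Mecke formula for the points after $r$ shows that the left-hand side of \eqref{eq:claim} equals $\E_rn-\E_rn^+$. This difference may be evaluated under any coupling of the two queues.

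Label the servers so that they finish with the customers who arrived before $r$ at times $b=v_1\leq\cdots\leq v_s$, where times smaller than $r$ are replaced by $r$. Send each subsequent customer to the server who becomes available first, breaking ties by label. Give both queues the same arrival epochs after $r$. Independently of these, let $(\sigma_k)$ and $(\sigma_k')$ be two independent iid sequences with law $G$, and assign the service times as follows:
\begin{enumerate}
\item In the queue with $z$, the $k$'th customer who arrives after $r$ receives $\sigma_k$.
\item In the queue without $z$, the $k$'th such customer sent to one of the servers $2,\ldots,s$ receives $\sigma_k$, and the $k$'th one sent to server $1$ receives $\sigma_k'$.
\end{enumerate}
The server of a customer is determined before his service time is drawn, so both queues have the correct law.

In the queue with $z$, server $1$ is unavailable until $b+x>t$. Hence $n^+$ is the number of service starts by time $t$ in a FCFS queue which uses only the servers $2,\ldots,s$. In the queue without $z$, the customers sent to these servers form a FCFS queue with the same initial times $v_2,\ldots,v_s$ and the same sequence $(\sigma_k)$. Their arrival epochs are a subsequence of the original ones, so the $k$'th of them is no earlier. Thus at most $n^+$ of them start service by time $t$. (If $s=1$, both numbers are zero.) The number of starts at server $1$ by time $t$ is at most
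\[
\eta\equiv\#\{k\geq0:\sigma_1'+\cdots+\sigma_k'\leq t-b\}.
\]
Moreover, if $n>n^+$, then someone is waiting at time $t$ in the queue with $z$. Altogether,
\[
n-n^+\leq\eta\,\one\{t\in F_s(\omega+z)\}.
\]
The indicator does not depend on $(\sigma_k')$, and $\E_r\eta\leq U(x)$ because $t-b<x$. This proves \eqref{eq:claim}.

Inserting \eqref{eq:claim} into \eqref{eq:Dplus} gives $\mathcal{D}\leq\int U(x)\,\E|F_s(\omega+z)\cap[b,b+x)|\,\nu(\dd z)$. Since $[r,b)\subseteq F_s(\omega+z)$, the lemma follows from \eqref{eq:shift}.
\end{proof}

The next lemma is what allows us to use the offered load in place of the arrival rate.

\begin{lemma}\label{lem:renewal}
For all $t\geq0$ and $x>0$, $\int_{t-x}^t\lambda(r)\dd r\leq aU(x)$. In addition, $\E[SU(S)]\leq2\kappa\mu$ and $\E[U(S)^2]\leq5\kappa$.
\end{lemma}
\begin{proof}
Put $\bar G(u)\equiv\PP\{S>u\}$ for $u\geq0$ and $\bar G(u)\equiv0$ for $u<0$. For $0\leq v<x$,
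\[
1=\sum_{k\geq0}\PP\{\Sigma_k\leq v<\Sigma_{k+1}\}=\sum_{k\geq0}\E\big[\one\{\Sigma_k<x\}\bar G(v-\Sigma_k)\big].
\]
Multiply by $\lambda(t-v)$, integrate over $[0,x)$, and extend the integral on the right to $[0,\infty)$. This gives
\[
\int_{t-x}^t\lambda(r)\,\dd r\leq\sum_{k\geq0}\E\big[\one\{\Sigma_k<x\}\,m(t-\Sigma_k)\big]\leq aU(x).
\]

Lorden's inequality \cite{Lorden} states that $\sum_{k\geq0}\PP\{\Sigma_k\leq x\}\leq x/\mu+\kappa$. Hence $Z\equiv U(S)$ satisfies $Z\leq S/\mu+\kappa$, and $\E[SZ]\leq2\kappa\mu$.

Finally, $U(x)$ is the mean number of steps that the walk $(\Sigma_k)$ needs in order to reach $[x,\infty)$. One step of size at least $x$ suffices, so $U(x)\leq1/\phi(x)$ with $\phi(x)\equiv\PP\{S\geq x\}$. Since $\PP\{\phi(S)\leq u\}\leq u$, we get $\PP\{Z>y\}\leq1/y$, and thus $\E(Z\wedge\kappa)^2\leq2\kappa$. Using $(Z-\kappa)^+\leq S/\mu$,
\[
\E Z^2=\E(Z\wedge\kappa)^2+2\kappa\,\E(Z-\kappa)^++\E\big[(Z-\kappa)^+\big]^2\leq2\kappa+2\kappa+\kappa .
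\]
\end{proof}

\begin{proposition}\label{prop:first}
$(s-a)\E R\leq5e\,\kappa\mu\,q_{s-1}(a)\,\Lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lower}, it is enough to bound $\mathcal{D}$. If $a>s-1$, which is always so when $s=1$, then $e\,q_{s-1}(a)\geq1$ by Lemma \ref{lem:poisson} or because $q_0=1$. In this case it suffices to note that Lemmas \ref{lem:upper} and \ref{lem:renewal} give $\mathcal{D}\leq\Lambda\E[SU(S)]\leq2\kappa\mu\Lambda$.

Let $a\leq s-1$. The $s$'th largest element of a list is at most the $(s-1)$'th largest element which remains after at most one element is deleted. By induction, each customer of $\omega$ therefore departs from the $s$-server queue with input $\omega+z$ no later than from the $(s-1)$-server queue with input $\omega$. At a time in $F_s(\omega+z)$, at least $s-1$ customers of $\omega$ are present in the first queue, and hence also in the second. So $F_s(\omega+z)\subseteq F_{s-1}(\omega)$. Lemmas \ref{lem:upper} and \ref{lem:renewal} now give
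\[
\mathcal{D}\leq\int_0^\infty\PP\{t\in F_{s-1}(\omega)\}\,\E\Big[U(S)\int_{t-S}^t\lambda(r)\dd r\Big]\dd t\leq5\kappa a\,\E|F_{s-1}(\omega)| .
\]
By Theorem \ref{thm:busy}(ii), applied with $s-1$ servers and a horizon tending to infinity, $a\,\E|F_{s-1}(\omega)|\leq e\,q_{s-1}(a)\mu\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wait} (continuation)}
Recall that $\kappa\mu=\E S^2/\E S$. If $a\geq s/3$, then Proposition \ref{prop:first} and \eqref{eq:qC} prove the theorem with the constant $15e<41$.

Let $a<s/3$ and put $\theta^*\equiv s/(3a)$. Keep the functionals $X$ and $R$ as defined above, and let $\E_\theta$ denote expectation when $\omega$ has intensity $\theta\nu$. Then
\[
f(\theta)\equiv\E_\theta R=\sum_{n\geq0}p_n(\theta\Lambda)R_n,
\]
where $R_n\leq n\mu\Lambda$ is the mean of $R$ for $n$ iid points with law $\nu/\Lambda$. Termwise differentiation gives
\[
\theta f'(\theta)=\sum_{n\geq1}p_n(\theta\Lambda)\,n(R_n-R_{n-1})=\E_\theta\int_0^\infty\sum_{z\in\omega}\big[X(t;\omega)-X(t;\omega-z)\big]\dd t .
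\]
All the summands on the right are non-negative, so we may keep only those with $I(z,t)=1$. For the rate $\theta\lambda(\cdot)$, the roles of $X$, $R$, $\Lambda$ and $a$ are played by $\theta X$, $\theta R$, $\theta\Lambda$ and $\theta a$. Applying Lemma \ref{lem:lower} to that rate and dividing by $\theta$, we obtain
\[
\theta f'(\theta)\geq(s-\theta a)f(\theta),\qquad1\leq\theta\leq\theta^* .
\]
Equivalently, $f(\theta)/p_s(\theta a)$ is nondecreasing on $[1,\theta^*]$. Now apply Proposition \ref{prop:first} to the rate $\theta^*\lambda(\cdot)$, and note that $q_{s-1}(s/3)\leq\frac32p_{s-1}(s/3)=\frac92p_s(s/3)$. This yields
\[
\E R=f(1)\leq\frac{p_s(a)}{p_s(s/3)}\cdot\frac{5e\,\kappa\mu\,q_{s-1}(s/3)\,\Lambda}{2s/3}\leq\frac{135e}{4}\,\kappa\mu\,\frac{p_s(a)}{s}\,\Lambda .
\]
Since $135e/4<92$ and $p_s(a)/s\leq C(s,a)/(s-a)$, Theorem \ref{thm:wait} follows. $\blacksquare$

\section{Proof of Theorem \ref{thm:loss}}\label{sec:loss}
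\subsection{Reduction to the loss system}
\begin{lemma}\label{lem:greedy}
Consider two $s$-server systems with the same initial customers, all of whom are in service. The first is a FCFS queue in which every arrival who finds a free server joins, and the $k$'th customer who joins has service time at most $\sigma_k$. The second is a loss system, fed by a subset of the same arrival epochs, whose $k$'th admitted customer has service time $\sigma_k$. If the loss system makes its $k$'th admission at time $t_k$, then in the first system a $k$'th customer joins and starts service by time $t_k$.
\end{lemma}
\begin{proof}
Suppose that the claim holds for $1,\ldots,k-1$. Then the first $k-1$ customers who join arrive before $t_k$ and depart no later than their counterparts in the loss system. So at time $t_k$, at most $s-1$ of them and of the initial customers remain. If a $k$'th customer joined before $t_k$, he therefore starts service by $t_k$. Otherwise the arrival at $t_k$ finds a free server and joins.
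\end{proof}

Let $G_w$ be the conditional law of $S$ given $Y\geq w$, and let $\zeta_1,\zeta_2,\ldots$ be iid uniform random variables, independent of the arrivals and the patience times. Give the $k$'th customer who joins the service time $G_w^{-1}(\zeta_k)$, where $w$ is his offered wait. This preserves the joint law of the arrival epochs, the joining decisions and the service times of those who join. By \eqref{eq:nqd}, $G_w^{-1}(\zeta_k)\leq G^{-1}(\zeta_k)\equiv\sigma_k$. By Lemma \ref{lem:greedy}, the number who balk during $[0,T]$ is then at most the number lost in a loss system with service law $G$. So it is enough to treat the loss system.

\subsection{An exact formula for the losses}
Let $t\in[0,T]$ and let $\xi$ be a finite multiset with at most $s$ points in $(t,\infty)$. Let $V_t(\xi)$ be the expected number of losses during $(t,T]$ when these points are the departure times of the customers present at time $t$. Points of $\xi$ in $[0,t]$ are ignored. Define the loss caused by an extra arrival at time $t$ by
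\[
c_t(\xi)\equiv\begin{cases}1,&\text{if $\xi$ has $s$ points in $(t,\infty)$},\\[1mm]
\int V_t(\xi+\{t+x\})\,G(\dd x)-V_t(\xi),&\text{if it has fewer}.\end{cases}
\]
If there are more than $s$ such points, set $V_t(\xi)=c_t(\xi)=0$. Both functions are bounded. By Lemma \ref{lem:greedy}, a loss system with one extra arrival can be coupled so as to admit at least as many customers by time $T$. It then loses at most one more, and so
\begin{equation}\label{eq:c}
c_t(\xi)\leq1 .
\end{equation}
Conditioning on the first arrival after $t$ gives
\[
V_t(\xi)=\int_t^T\lambda(r)e^{\Lambda(t)-\Lambda(r)}\big[V_r(\xi)+c_r(\xi)\big]\dd r .
\]
Hence, on the times at which $\xi$ has at most $s$ remaining points, $t\mapsto V_t(\xi)$ is absolutely continuous with derivative $-\lambda(t)c_t(\xi)$.

The offered load is absolutely continuous as well. Its derivative is $m'=\lambda-d$, where $d(t)\equiv\int\lambda(t-x)G(\dd x)$ is the departure rate of the infinite-server queue. Define
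\[
w_n(t)\equiv e^{m(t)}\sum_{k=0}^{s-n}\frac{[a-m(t)]^k}{k!},\qquad\Delta_n(t)\equiv w_n(t)-w_{n+1}(t),
\]
so that $w_n=0$ for $n>s$. Then $w_n'=(\lambda-d)\Delta_n$ almost everywhere, and $\Delta_n\geq0$ by \eqref{eq:load}. By the binomial theorem,
\begin{equation}\label{eq:binomial}
\E\Delta_{N(t)}(t)=\sum_{n=0}^s\frac{m(t)^n}{n!}\cdot\frac{[a-m(t)]^{s-n}}{(s-n)!}=\frac{a^s}{s!}.
\end{equation}

Let $\xi_t$ be the multiset of departure times of the $N(t)$ customers who are present at time $t$ in the \emph{infinite-server} queue, and consider
\[
M(t)\equiv w_{N(t)}(t)\,V_t(\xi_t).
\]
Almost surely, no two arrivals or departures coincide. Abbreviate $N=N(t)$, $V=V_t(\xi_t)$ and $c=c_t(\xi_t)$. Then $\E M(T)-\E M(0)$ is the integral over $[0,T]$ of the sum of three terms:
\begin{enumerate}
\item The motion between jumps contributes $\E[(\lambda-d)\Delta_NV-\lambda w_Nc]$.
\item By the Mecke formula, the arrivals contribute $\lambda\,\E[w_{N+1}(V+c)-w_NV]$. This expression is also correct on $\{N\geq s\}$, because there $w_{N+1}=0$.
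\item A departure at time $t$ which leaves the state $\xi$, with $n$ points, changes $M$ by $\Delta_n(t)V_t(\xi)$. For $n<s$ this is because $V_u(\xi+\{t\})\to V_t(\xi)$ as $u\uparrow t$, and for $n\geq s$ it is because $w_{n+1}=0$. The state $\xi$ is determined by the other customers. So, by the Mecke formula, the departures contribute $d\,\E[\Delta_NV]$.
\end{enumerate}
The terms containing $V$ cancel, and the sum is $-\lambda\,\E[\Delta_Nc]$. Since $M(T)=0$ and $M(0)=V_0(\emptyset)\sum_{k\leq s}a^k/k!$, we arrive at the identity
\[
V_0(\emptyset)\sum_{k=0}^s\frac{a^k}{k!}=\int_0^T\lambda(t)\,\E\big[\Delta_{N(t)}(t)\,c_t(\xi_t)\big]\dd t .
\]
By \eqref{eq:c} and \eqref{eq:binomial}, the right-hand side is at most $\Lambda(T)a^s/s!$. Thus $V_0(\emptyset)\leq B(s,a)\Lambda(T)$. $\blacksquare$

\section{Proofs of Corollary \ref{cor:mgs} and Proposition \ref{prop:false}}\label{sec:rest}
\subsection{Proof of Corollary \ref{cor:mgs}}
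In an initially empty M/G/$s$ queue with $a<s$, the wait offered at time $t$ increases stochastically to $W$ as $t\to\infty$. This is Loynes' construction together with PASTA (see, e.g., \cite{Asm}). Dividing the bounds of Theorems \ref{thm:wait} and \ref{thm:busy}(iii) by $\lambda T$ and letting $T\to\infty$ gives the upper bound on $\E W$, and also $\PP\{W>0\}\leq e\,q_s(a)$. No customer departs earlier than in the infinite-server queue, so $\PP\{W>0\}\geq q_s(a)$. For exponential service times these two bounds read $q_s(a)\leq C(s,a)\leq e\,q_s(a)$. The bounds on $\PP\{W>0\}/C(s,a)$ follow.

For the lower bound on $\E W$, feed the stationary $s$-server and infinite-server queues with the same input. On $\{N(0)\geq s\}$, choose at random $s$ of the customers present in the infinite-server queue. Their residual service times are iid with density $\PP\{S>x\}/\mu$, and they depart no earlier from the $s$-server queue. Hence the arrivals after time zero start service no earlier than in a queue whose servers become available at these $s$ residual times.

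In the latter queue, draw the service times from a separate iid sequence for each server. The number of starts at each server is then bounded by a stationary renewal counting process. So, given the arrival epochs, the mean number of starts during $(0,t]$ is at most $st/\mu$. By Little's law, $\lambda\E W$ is the mean number waiting at time $t$. With $y=\lambda t$ and $\delta\equiv(s-a)/a$, it follows that
\[
\lambda\E W\geq q_s(a)\,\E\big[\Pi_y-(1+\delta)y\big]^+,\qquad\forall y>0 .
\]
If $\delta\leq1/8$, take $y=(8\delta)^{-2}\geq1$. H\"older's inequality gives
\[
\E(\Pi_y-y)^+=\tfrac12\E|\Pi_y-y|\geq\tfrac12y^{3/2}(3y^2+y)^{-1/2}\geq\sqrt y/4,
\]
so the expectation is at least $\sqrt y/4-\delta y=1/(64\delta)$. If $\delta>1/8$, take $y=1/(2+2\delta)$. The expectation is then $\E(\Pi_y-\frac12)^+\geq y/2\geq1/(36\delta)$. In both cases $\E W\geq\mu q_s(a)/[64(s-a)]$. It remains to use $q_s(a)\geq C(s,a)/e$ and $64e<174$. $\blacksquare$

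\subsection{Proof of Proposition \ref{prop:false}}
Under the constant rate, $\tau_{\lambda_h}$ is a busy period of an Erlang loss system. By \cite{Sev}, the long-run fraction of time in which that system is empty is $(\sum_{k\leq s}\lambda_h^k/k!)^{-1}$. This fraction also equals $(1+\lambda_h\E\tau_{\lambda_h})^{-1}$. Hence $\E\tau_{\lambda_h}=\sum_{k=1}^s\lambda_h^{k-1}/k!$.

Let $\lambda(t)=\lambda_h$ on the windows $[\frac{2k}3-\frac14,\frac{2k}3]$, $k\geq0$, and let $\lambda(t)=0$ elsewhere. Regard the initial customer as the only one admitted in window $0$. A customer admitted in window $k$ departs during $[\frac{2k}3+\frac34,\frac{2k}3+1]$, i.e., after window $k+1$ ends and before window $k+2$ begins. So, as long as each of the windows $1,2,\ldots$ contains at least $s-1$ arrivals, the numbers admitted are $s-1,1,s-1,1,\ldots$ and the system does not empty. If $J$ is the first of these windows with fewer arrivals, then $\tau_\lambda\geq2J/3$. Therefore,
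\[
\E\tau_\lambda\geq\frac{2}{3\,\PP\{\Pi_{\lambda_h/4}\leq s-2\}},
\]
which grows exponentially in $\lambda_h$.

For large $\lambda_h$ there is thus some $u$ with $\PP\{\tau_\lambda>u\}>\PP\{\tau_{\lambda_h}>u\}$. As $y\downarrow0$, each of the two systems with $Y\equiv y$ coincides on $[0,u]$ with its version with $Y\equiv0$, with probability tending to one. So the strict inequality persists for small $y>0$. $\blacksquare$

\section{Discussion and future research}\label{sec:disc}
\subsection{Optimal constants}
We do not claim that the constants $92$ and $e$ are optimal. It would be interesting to find the supremum of $\PP\{W>0\}/q_s(a)$ over all M/G/$s$ queues. It is at most $e$ by Corollary \ref{cor:mgs}. Letting $a\uparrow s$ and then $s\to\infty$ in the M/M/$s$ queue shows that it is at least $2$.

\subsection{Bounds at a fixed time}
All the time-varying bounds above concern totals over $[0,T]$, and Theorem \ref{thm:busy}(iii) still uses the peak arrival rate. It remains to determine for which service laws \eqref{eq:load} alone bounds the probability of delay at every fixed time by a constant multiple of $q_s(a)$.

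\subsection{Time-varying staffing and other arrival processes}
The proof of Theorem \ref{thm:busy}(i) makes no assumption on the arrivals, whereas Theorems \ref{thm:wait} and \ref{thm:loss} rely on the Mecke formula. Extending the latter two to renewal arrivals, or to a number of servers which follows $m(t)$, is left open.

\end{document}
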